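\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\DeclareMathOperator{\tpw}{\mathbf{tpw}}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\DeclareMathOperator{\tp}{top}

\title{On approximating tree-partition-width with small cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland and Jacob showed that, for an $n$-vertex graph of
tree-partition-width at most $k$, a tree-partition of width $O(k^7)$ can be
found in time $k^{O(1)}n^2$. We give a short proof of their theorem, with
width $O(k^6)$. The algorithm computes one tree decomposition and fewer than
$n$ flows, and then runs a single recursion on the unmodified graph.

In a separate section, we improve the running time to $k^{O(1)}n\log n$, and
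obtain width $O(k^5)$ in time $2^{O(k)}n$. Altogether, each of their three
trade-offs between time and width is strengthened.
\end{abstract}

\section{Introduction}

An algorithm that works along a decomposition of its input is only useful if
the decomposition can be found. For treewidth, many efficient approximation
algorithms are available. This paper concerns tree-partition-width ($\tpw$), a
parameter due to Seese~\cite{Seese85} and Halin~\cite{Halin91} in which the
bags are required to be disjoint. Several flow problems that are hard for
treewidth become fixed parameter tractable when a suitable tree-partition is
supplied~\cite{BCW22}.

The main theorem of Bodlaender, Groenland and Jacob
\cite[Theorem~1.1]{BGJ} states that in time $k^{O(1)}n^2$ one can find a
tree-partition of width $O(k^7)$ or conclude that $\tpw>k$. We give a simpler
proof, which also saves a factor $k$.

\begin{theorem}\label{thm:approx}
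For an $n$-vertex graph $G$ and a positive integer $k$, one can in time
$k^{O(1)}n^2$ either compute a tree-partition of $G$ of width $O(k^6)$ or
correctly conclude that $\tpw(G)>k$.
\end{theorem}

The proof in \cite{BGJ} follows a construction of Ding and
Oporowski~\cite{DO96}. It identifies vertices joined by many disjoint paths,
transfers a tree decomposition to the quotient, and bounds the degrees inside
the blocks of the quotient by a spanning tree argument. It then applies a
rooted version of Wood's theorem on graphs of bounded degree~\cite{Wood09} to
each block, implemented on a rebalanced tree decomposition, and glues the
results.

We keep the idea that highly connected vertices share a bag, but measure
connectivity by \emph{cuts}. This gives an equivalence relation, in which a
vertex outside a class is separated from the whole class by a single small
cut. A direct count then shows that a class $K$ has few neighbors in each
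component of $G-K$ (Claim~\ref{claim:classes}). This property is enough to
build the tree-partition from the top down, with no quotient, no blocks and no
reduction to bounded degree. Our only black boxes are an approximation
algorithm for treewidth and the Ford--Fulkerson algorithm, both of which are
also used in~\cite{BGJ}.

\smallskip

The top-down step builds on earlier work. A covering by small sets with the
above property is, in the terminology of Campbell et al.\
\cite[Section~3]{Campbell}, $(1,d)$-disjointed. Extending an argument
from~\cite{DO95}, they proved that such a covering and bounded treewidth
together force bounded tree-partition-width. In the converse direction, their
covering consists of the bags of a tree-partition, which is the object we are
looking for. Our contribution is that minimum cuts supply such a covering. We
prove the algorithmic form of their implication from scratch. To do so we
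choose all separators for a bag at once, as Distel, Kaul, Kaul and
Wood~\cite{DKKW} do for graphs of bounded degree, using the standard closure
under lowest common ancestors (see e.g.~\cite{FLMS12}).

\smallskip

Two variants of the main theorem are given in \cite[Theorem~3.11]{BGJ}: width
$O(k^5\log k)$ in polynomial time, and width $O(k^5)$ in time
$2^{O(k\log k)}n$. Our proof improves the first at once. With an additional
argument we also improve the second, and bring the time in
Theorem~\ref{thm:approx} down to $k^{O(1)}n\log n$ (see
Theorem~\ref{thm:all}). The other results of \cite{BGJ}, such as the
XALP-completeness of the exact problem, are not treated here.

\paragraph*{Paper overview}
Section~\ref{section:prelim} fixes notation. Section~\ref{section:approx}
contains the whole proof of Theorem~\ref{thm:approx}.
Section~\ref{section:fast} is needed only for the faster running times, and
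Section~\ref{section:conclusion} lists some questions.

\section{Preliminaries}\label{section:prelim}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. For
$A\subseteq V$, the set $N(A)$ of \emph{neighbors} of $A$ consists of the
vertices outside $A$ that are adjacent to a vertex of $A$. The \emph{boundary}
$\partial A$ consists of the vertices of $A$ that are adjacent to a vertex
outside $A$. We identify components with their vertex sets.

A \emph{tree-partition} of $G$ is a partition of $V$ into (possibly empty)
\emph{bags} indexed by the nodes of a tree, such that the ends of every edge
lie in the same bag or in the bags of adjacent nodes. Its \emph{width} is the
largest size of a bag, and $\tpw(G)$ is the least possible width.

A \emph{tree decomposition} of $G$ consists of a tree $T$ and bags
$X_t\subseteq V$ for $t\in V(T)$, such that every edge is contained in a bag
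and the nodes whose bags contain any given vertex form a nonempty subtree. It
follows that the nodes whose bags meet a connected set form a subtree. The
\emph{width} is $\max_t|X_t|-1$, and $\tw(G)$ is the least possible width. We
root $T$, and write $\tp(v)$ for the highest node whose bag contains $v$.
After contracting edges between nested bags, $T$ has at most $n$ nodes.

Adding to each bag of a rooted tree-partition the bag of its parent gives a
tree decomposition. So $\tpw(G)\le k$ implies $\tw(G)\le 2k-1$, and hence
$m<2kn$. We use the following algorithms; Theorem~\ref{thm:approx} needs only
the first.

\begin{lemma}\label{lem:tw}
Given $G$ and $\ell$, one can conclude that $\tw(G)>\ell$ or compute a tree
decomposition of $G$ of width
\begin{itemize}
\item[(a)] $O(\ell^2)$, in time $O(\ell^7n\log n)$ \textup{\cite{FLSPW18}};
\item[(b)] $O(\ell\sqrt{\log\ell})$, in polynomial time \textup{\cite{FHL08}};
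\item[(c)] at most $2\ell+1$, in time $2^{O(\ell)}n$ \textup{\cite{Korhonen21}}.
\end{itemize}
\end{lemma}

\section{Approximation algorithm for tree-partition-width}
\label{section:approx}

\subsection{Description of the algorithm}

To \emph{reject} means to report that $\tpw(G)>k$. We may assume that $G$ is
connected, since the trees obtained for its components can be joined
arbitrarily. We reject if $m\ge 2kn$.

\subparagraph*{Step 1}
\emph{Compute a tree decomposition $(T,(X_t))$ with bags of size at most $w$,
or reject.}\\
Here $w=w(k)$ is the bound on the bag size given by Lemma~\ref{lem:tw} for
$\ell=2k-1$.

\medskip

A \emph{cut} is a partition of $V$ into two sides. Its \emph{order} is the
number of vertices that are an end of an edge crossing the cut. Two vertices
are \emph{equivalent} if they lie on the same side of every cut of order at
most $2k$. This is an equivalence relation, and by \emph{classes} we mean its
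classes. We write $[A]$ for the union of the classes that meet $A$.

\subparagraph*{Step 2}
\emph{Compute the classes, and reject if one of them has more than $k$
vertices.}

\medskip

For every $S\subseteq V$, Claim~\ref{claim:separate} below provides a set
$W\supseteq S$ of size at most $3|S|$ such that each component of $G-W$ has at
most $4w$ neighbors. A component with few neighbors may still have a large
boundary. To repair this, we delete from each component the classes of its own
neighbors:
\[
\widehat S \;=\; W\;\cup \bigcup_{D\text{ component of }G-W}
\bigl(D\cap[N(D)]\bigr).
\]

\subparagraph*{Step 3}
\emph{Call $\mathrm{Build}(V,\{r\})$ for any vertex $r$. Output the result if
its width is at most $24wk^4$, and reject otherwise.}\\
The procedure $\mathrm{Build}(C,S)$ takes nonempty sets with
$\partial C\subseteq S\subseteq C$, and creates the bag $C\cap\widehat S$. For
each component $C'$ of $G[C\setminus\widehat S]$, it calls
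$\mathrm{Build}(C',\partial C')$ and makes the bag of that call a child of its
own bag. Note that $\partial C'\neq\emptyset$, as $G$ is connected.

\subsection{Correctness}

\begin{claim}\label{claim:classes}
Suppose that $G$ has a tree-partition of width at most $k$. Then each class
$K$ is contained in one of its bags, and each component of $G-K$ contains at
most $2k^3$ neighbors of $K$.
\end{claim}

\begin{proof}
Each edge of the tree defines a cut whose crossing edges all run between two
bags. This cut has order at most $2k$, so it does not split $K$. Hence $K$
lies in a single bag $P$.

Call the components of $G-P$ \emph{branches}. A branch lies in one component
of the tree minus the node of $P$. The neighbors of $P$ in a branch therefore
lie in a single bag, and there are at most $k$ of them.

Each $x\in P\setminus K$ is separated from some vertex of $K$, and thus from
all of $K$, by a cut of order at most $2k$. If a branch is adjacent to both
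$x$ and $K$, then a path from $x$ to $K$ through the branch has an edge
crossing this cut, and that edge has an end in the branch. So at most $2k$
branches are adjacent to both $x$ and $K$.

Let $C$ be a component of $G-K$. If $C$ avoids $P$, then it is a branch and we
are done. Otherwise $C$ consists of at most $k-1$ vertices of $P\setminus K$
and the branches adjacent to them. It then contains at most
$(k-1)(1+2k\cdot k)\le 2k^3$ neighbors of $K$.
\end{proof}

The next claim holds for every graph and every tree decomposition with bags of
size at most~$w$.

\begin{claim}\label{claim:separate}
For each $S\subseteq V$ there is a set $L$ of at most $2|S|/w$ nodes such that
the bags of any one component of $T-L$ together contain at most $4w$ vertices
of $W=S\cup\bigcup_{t\in L}X_t$. In particular, $|W|\le3|S|$, and each
component of $G-W$ has at most $4w$ neighbors.
\end{claim}

\begin{proof}
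List the vertices of $S$ according to the preorder of their top nodes, and
mark the top node of every $w$-th vertex. Let $L$ be the closure of the marked
nodes under lowest common ancestors. Taking this closure at most doubles the
number of nodes, so $|L|\le 2|S|/w$.

Let $R$ be a component of $T-L$. At most one node of $L$ has its parent in
$R$, as the lowest common ancestor of two such nodes would lie in $R$. Hence
$R$ has at most two neighbors in $T$, and is a union of at most two intervals
of the preorder. These intervals contain no marked node, so fewer than $2w$
vertices of $S$ have their top node in $R$. Any other vertex of $W$ in a bag
of $R$ also occurs outside $R$, and thus in the bag of a neighbor of $R$. This
gives at most $4w$ vertices in total.

Finally, the nodes whose bags meet a component $D$ of $G-W$ form a subtree of
$T-L$, and their bags cover $N(D)\subseteq W$.
\end{proof}

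\begin{claim}\label{claim:extend}
If $\tpw(G)\le k$, then $|\widehat S|\le 3k|S|$, and $|\partial C|\le 8wk^3$
for each component $C$ of $G-\widehat S$.
\end{claim}

\begin{proof}
The first bound holds because $\widehat S\subseteq[W]$ and classes have size
at most $k$.

Let $D$ be the component of $G-W$ containing $C$. By the definition of
$\widehat S$, the set $C$ is a component of $G[D]-[N(D)]$, and hence of
$G-[N(D)]$. So every vertex of $\partial C$ is a neighbor of one of the at
most $4w$ classes $K$ that meet $N(D)$. For each such $K$, the set $C$ lies in
one component of $G-K$, and so contains at most $2k^3$ neighbors of $K$ by
Claim~\ref{claim:classes}.
\end{proof}

Consider now a call $\mathrm{Build}(C,S)$. Its bag contains $\partial C$, so
each component $C'$ of $G[C\setminus\widehat S]$ has all its neighbors in this
bag. Thus every edge leaving $C'$ joins the bag of $C'$, which contains
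$\partial C'$, to its parent. It follows that Step~3 constructs a
tree-partition.

It also follows that $C'$ is a component of $G-\widehat S$. If $\tpw(G)\le k$,
then Claim~\ref{claim:extend} shows that $|S|\le 8wk^3$ in every call, and
that every bag has size at most $3k\cdot8wk^3=24wk^4$. Hence the algorithm
rejects only when $\tpw(G)>k$.

\subsection{Running time}

We test whether $u$ and $v$ are equivalent by the usual reduction of
hypergraph cuts to flows~\cite{Lawler73}. Form a bipartite graph on $V$ and a
copy $V'$ of $V$, in which the copy $z'$ is adjacent to $z$ and to the
neighbors of $z$ in $G$. A vertex $z$ counts towards the order of a cut
exactly when $z'$ has neighbors on both sides. So $u$ and $v$ are inequivalent
exactly when they can be disconnected by deleting at most $2k$ vertices of
$V'$. In that case, the vertices of $V$ still reachable from $u$ form one side
of a suitable cut. The Ford--Fulkerson algorithm~\cite{FF56} settles this with
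at most $2k+1$ augmentations, in time $O(k^2n)$.

As in the algorithm of Gomory and Hu~\cite{GH61}, $n-1$ tests suffice. Keep a
family of disjoint sets, initially $\{V\}$, and repeatedly test two vertices
$u,v$ from the same set. If they are equivalent, record this and discard $v$.
Otherwise, split their set along the cut that was found. Each test lowers
$\sum_A(|A|-1)$ by one, where $A$ ranges over the family, and in the end one
vertex of each class remains. So Step~2 takes time $O(k^2n^2)$.

Step~3 makes at most $n$ calls, as its bags are nonempty and disjoint. A call
finds $W$ by traversing the tree decomposition, and then finds $\widehat S$
and the components of $G-\widehat S$ by graph searches, scanning at most one
class per edge. This takes time $O(wn+k^2n)$.

Steps 2 and 3 thus take time $O((w+k^2)n^2)$ and give width at most $24wk^4$.
With Lemma~\ref{lem:tw}(a) in Step~1 we have $w=O(k^2)$, which completes the
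proof of Theorem~\ref{thm:approx}. \qed

\section{Time/quality trade-offs}\label{section:fast}

Two operations make the running time quadratic: the flows, and the search for
components in every call. Here we replace the first by counting and the second
by ancestor queries. For the latter we do use a quotient and its blocks, as
in~\cite{BGJ,DO96}.

\subsection{Description of the faster algorithm}

We make the same assumptions on $G$ and perform Step~1 as before, with
$w=O(k^2)$. Put $\Delta=k+k^2(w+2k^2)=O(k^4)$.

Order $V$ according to the postorder of the top nodes, breaking ties
arbitrarily. Let $F_v$ be the component containing $v$ of the subgraph induced
by $v$ and all earlier vertices. (These sets are the subtrees of the
elimination tree~\cite{Liu90}.) We \emph{link} $v$ to $u\in N(F_v)$ if more
than $2k$ components of $G[F_v]-v$ are adjacent to $u$. This is a variant of
Bodlaender's rule of joining vertices with many common
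neighbors~\cite{Bodlaender96}. The components of the graph on $V$ formed by
the links are called \emph{groups}. The \emph{weight} of a set of groups is
the total number of vertices in them.

Linked vertices are joined by more than $2k$ internally disjoint paths of
length at least two. If a cut separates them, then each of these paths has an
internal vertex counting towards its order. So every group is contained in a
class.

\subparagraph*{Step 2$'$}
\emph{Compute the groups, the graph $H$ obtained by identifying each group to
a vertex, and the blocks of $H$. Reject if a group has more than $k$ vertices,
or if its neighbors in some block have weight more than $\Delta$.}

\subparagraph*{Step 3$'$}
\emph{For each block $J$, compute a tree decomposition of $J$ with bags of
weight at most $w$, or reject.}\\
Let $G_J$ be the graph on the union of the groups of $J$, in which two
vertices are adjacent when their groups are equal or adjacent. A
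tree-partition of $G$ of width at most $k$ splits no group, so it restricts to
a tree-partition of $G_J$. We may therefore apply Step~1 to $G_J$. We then
replace each bag by the set of groups that it contains entirely. This is a
tree decomposition of $J$: a group, or a union of two adjacent groups, is a
clique of $G_J$ and so lies in a bag, and a nonempty intersection of subtrees
is a subtree.

\subparagraph*{Step 4$'$}
\emph{Compute a tree-partition of each block with bags of weight at most
$12w\Delta$, and glue these together.}\\
Fix a group $K_0$, and let $K_J$ be the vertex of $J$ nearest to $K_0$ in $H$.
We make $\{K_J\}$ a bag of the tree-partition of $J$. Starting from the bag
$\{K_0\}$, we add the blocks in order of their distance from $K_0$, each time
identifying $\{K_J\}$ with the existing bag that contains $K_J$. No bag grows.
Replacing groups by their vertices gives a tree-partition of $G$ of width at
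most $12w\Delta=O(wk^4)$.

\subsection{Correctness and running time}

\begin{claim}\label{claim:groups}
We have $|N(F_v)|<w$ for all $v$, and the groups can be computed in time
$O(wn+m)$.
\end{claim}

\begin{proof}
The nodes whose bags meet $F_v$ form a subtree, whose highest node is $\tp(v)$
because $v$ is last in $F_v$. A neighbor of $F_v$ occurs in this subtree and
comes after $v$, so it lies in $X_{\tp(v)}\setminus\{v\}$.

The components of $G[F_v]-v$ are the sets $F_c$ for which $v$ is the first
vertex of $N(F_c)$. The set $N(F_v)$ consists of the vertices after $v$ that
are adjacent to $v$ or lie in one of these sets $N(F_c)$. So one pass through
the order, reading each set $N(F_c)$ a constant number of times, yields all
sets $N(F_v)$ and all links.
\end{proof}

\begin{claim}\label{claim:degree}
If $\tpw(G)\le k$, then Step~2$'$ does not reject.
\end{claim}

\begin{proof}
Fix a tree-partition of width at most $k$. Each group lies in one of its bags,
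and so has at most $k$ vertices. Let $K$ be a group in a block $J$, and let
$P$ be the bag containing $K$. Call a branch (a component of $G-P$)
\emph{mixed} if it is adjacent to at least two groups.

Charge each mixed branch $Q$ to the first vertex $v$ of $N(Q)\subseteq P$. If
$Q\not\subseteq F_v$, then $Q$ meets $N(F_v)$, so $v$ is charged fewer than
$w$ times in this way. If $Q\subseteq F_v$, then $Q$ is a component of
$G[F_v]-v$, and it is adjacent to some $u\in P$ outside the group of $v$. As
$u$ and $v$ are not linked, this happens at most $2k$ times for each $u$.
Hence there are at most $k(w+2k^2)$ mixed branches.

The graph $J-K$ is connected, and $K$ is too small to separate two linked
vertices. So all groups of $J-K$ lie in one component $C$ of $G-K$. Either $C$
is a single branch, or every branch in $C$ is adjacent to $P\setminus K$, in
which case those adjacent to $K$ are mixed. Recall that the neighbors of $P$
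in a branch lie in a single bag. Thus $N(K)\cap C$ is covered by $P$ and at
most $k(w+2k^2)$ other bags. These bags contain every group adjacent to $K$ in
$J$, and have at most $\Delta$ vertices in total.
\end{proof}

\begin{claim}\label{claim:block}
The tree-partition of $J$ required in Step~4$'$ can be computed in time
$k^{O(1)}|V(J)|$.
\end{claim}

\begin{proof}
Let $T$ now be the tree of the decomposition of $J$. We create the bag
$\{K_J\}$, and below it run a variant of $\mathrm{Build}$ in $J$, starting
with $C=V(J)\setminus\{K_J\}$. A call receives only the set $S=\partial C$. We
maintain the following invariant: there is a subtree $R$ of $T$ such that the
vertices of $C$ occur only in bags of $R$, and all other vertices in these
bags have already been placed. Initially $R=T$.

Take $L$ and $W$ as in the proof of Claim~\ref{claim:separate}, and create the
bag $B=C\cap W$. Since $L\subseteq R$, this is the set of unplaced vertices of
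$W$. For each component $R'$ of $T-L$, recurse on the set $C'$ of vertices of
$C\setminus B$ with top node in $R'$, if it is nonempty. These vertices occur
only in $R\cap R'$. Hence the sets $C'$ are pairwise nonadjacent, and the
invariant holds for $C'$ and $R\cap R'$.

As $\partial C\subseteq B$, we have $N(C')\subseteq B$, so the result is a
tree-partition. Moreover $|N(C')|\le 4w$ by Claim~\ref{claim:separate}. Thus
$S$ has weight at most $4w\Delta$ in every call, and $B$ has weight at most
$4w\Delta+w|L|\le12w\Delta$.

After linear preprocessing, lowest common ancestors can be found in constant
time~\cite{HT84}, so $L$ and $B$ are found in time $k^{O(1)}$. The sets
$\partial C'$ are nonempty since $J$ is connected, and they partition the
unplaced neighbors of $B$. Two such neighbors belong to the same set exactly
when the path between their top nodes avoids $L$, which $O(|L|+1)$ queries
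decide. So each of the at most $|V(J)|$ calls takes time $k^{O(1)}$.
\end{proof}

\begin{theorem}\label{thm:all}
Given an $n$-vertex graph $G$ and a positive integer $k$, one can conclude
that $\tpw(G)>k$ or compute a tree-partition of $G$ of width
\begin{itemize}
\item[(a)] $O(k^6)$, in time $k^{O(1)}n\log n$;
\item[(b)] $O(k^5\sqrt{\log k})$, in polynomial time;
\item[(c)] $O(k^5)$, in time $2^{O(k)}n$.
\end{itemize}
\end{theorem}

\begin{proof}
For (b), run the algorithm of Section~\ref{section:approx} with
Lemma~\ref{lem:tw}(b). For (a) and (c), run the algorithm of this section with
the corresponding part of Lemma~\ref{lem:tw}. The width is $O(wk^4)$ in each
case. Blocks can be found in linear time~\cite{HT73}, and the graphs $G_J$
have $O(kn)$ vertices and $k^{O(1)}n$ edges in total. So the applications of
Lemma~\ref{lem:tw} fit within the stated times, and by
Claims~\ref{claim:groups} and~\ref{claim:block} the remaining work takes time
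$k^{O(1)}n$.
\end{proof}

\section{Conclusion}\label{section:conclusion}

The classes defined by cuts of order at most $2k$ are all that is needed to
turn a tree decomposition into a tree-partition of approximately optimal
width. We end with two questions.
\begin{itemize}
\item Can one efficiently find sets of size $O(k)$ that cover $V$ and satisfy
the bound of Claim~\ref{claim:classes} with $O(k)$ in place of $2k^3$? The
bags of an optimal tree-partition are such sets, and any such covering would
give width $O(wk^2)$ in Step~3.
\item Can tree-partition-width be approximated within a constant factor in FPT
time? This is a form of a question raised in~\cite{BGJ}.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{Bodlaender96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.} 25, 1996.

\bibitem{BCW22}
H.~L. Bodlaender, G.~Cornelissen, and M.~van der Wegen.
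Problems hard for treewidth but easy for stable gonality.
In \emph{Proc. WG}, 2022.

\bibitem{BGJ}
H.~L. Bodlaender, C.~Groenland, and H.~Jacob.
On the parameterized complexity of computing tree-partitions.
\emph{Discrete Math. Theor. Comput. Sci.} 26:3, \#3, 2024. arXiv:2206.11832.

\bibitem{Campbell}
R.~Campbell, K.~Clinch, M.~Distel, J.~P. Gollin, K.~Hendrey, R.~Hickingbotham,
T.~Huynh, F.~Illingworth, Y.~Tamitegama, J.~Tan, and D.~R. Wood.
Product structure of graph classes with bounded treewidth.
\emph{Combin. Probab. Comput.} 33, 2024. arXiv:2206.02395.

\bibitem{DO95}
G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory} 20, 1995.

\bibitem{DO96}
G.~Ding and B.~Oporowski.
On tree-partitions of graphs.
\emph{Discrete Math.} 149, 1996.

\bibitem{DKKW}
M.~Distel, N.~Kaul, R.~Kaul, and D.~R. Wood.
Tree-partitions and small-spread tree-decompositions.
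arXiv:2604.05690, 2026.

\bibitem{FHL08}
U.~Feige, M.~Hajiaghayi, and J.~R. Lee.
Improved approximation algorithms for minimum weight vertex separators.
\emph{SIAM J. Comput.} 38, 2008.

\bibitem{FLMS12}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT
algorithms.
In \emph{Proc. FOCS}, 2012.

\bibitem{FLSPW18}
F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, M.~Pilipczuk, and M.~Wrochna.
Fully polynomial-time parameterized computations for graphs and matrices of
low treewidth.
\emph{ACM Trans. Algorithms} 14, 2018. arXiv:1511.01379.

\bibitem{FF56}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canad. J. Math.} 8, 1956.

\bibitem{GH61}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
\emph{J. Soc. Indust. Appl. Math.} 9, 1961.

\bibitem{Halin91}
R.~Halin.
Tree-partitions of infinite graphs.
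\emph{Discrete Math.} 97, 1991.

\bibitem{HT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J. Comput.} 13, 1984.

\bibitem{HT73}
J.~Hopcroft and R.~E. Tarjan.
Algorithm 447: efficient algorithms for graph manipulation.
\emph{Comm. ACM} 16, 1973.

\bibitem{Korhonen21}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{Proc. FOCS}, 2021.

\bibitem{Lawler73}
E.~L. Lawler.
Cutsets and partitions of hypergraphs.
\emph{Networks} 3, 1973.

\bibitem{Liu90}
J.~W.~H. Liu.
The role of elimination trees in sparse factorization.
\emph{SIAM J. Matrix Anal. Appl.} 11, 1990.

\bibitem{Seese85}
D.~Seese.
Tree-partite graphs and the complexity of algorithms.
In \emph{Proc. FCT}, 1985.

\bibitem{Wood09}
D.~R. Wood.
On tree-partition-width.
\emph{European J. Combin.} 30, 2009.

\end{thebibliography}
\end{document}
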